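# The quaternionic Monge–Ampère equation at the endpoint: optimal data, symmetrization and best constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dirichlet problem for the quaternionic Monge–Ampère equation in $\mathbb H^n$, with continuous solutions, for all densities in the Lorentz space $L^{2,1/n}$. No larger rearrangement-invariant class has this property. The uniform estimate is obtained with its best constant, from a comparison theorem of Talenti type that needs no symmetry assumption. We also show that balls minimize the quaternionic Monge–Ampère capacity among sets of given volume, and we prove the critical Sobolev inequality for the Monge–Ampère energy with its best constant.

## 1. Introduction

Throughout, $\Omega\subset\mathbb H^n$ is bounded and open, and "psh" means quaternionic plurisubharmonic. We write $P(\Omega)$ for the continuous psh functions on $\Omega$, and put
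$$P(\bar\Omega)=P(\Omega)\cap C(\bar\Omega),\qquad P_0(\Omega)=\{u\in P(\bar\Omega):u|_{\partial\Omega}=0\}.$$
We study the Dirichlet problem
$$u\in P(\bar\Omega),\qquad \det\Big(\frac{\partial^2u}{\partial\bar q_i\partial q_j}\Big)=f\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1.1}$$
Here $\det$ is the Moore determinant, and the equation is an equality of measures in the sense of Alesker [A1].

### Known results

Alesker [A2, Theorem 0.1.3] solved (1.1) for strictly pseudoconvex $\Omega$, continuous $\varphi$, and $0\le f\in C(\bar\Omega)$. Zhu [Z] proved that the solution is smooth when the data are smooth and $f>0$. Wan [Wn] obtained continuous solutions for $f\in L^p$ with $p\ge4$.

The strongest result known to me on the admissible densities is due to Sroka [S1]. He solved (1.1) on strictly pseudoconvex domains for $f\in L^p$, $p>2$, and showed that this bound on $p$ is optimal. The range $p>2$ is also that of the Hölder estimates in [Bo, KS] and of the uniform estimate on manifolds in [S2].

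Sroka compares (1.1) with the complex Monge–Ampère equation in $\mathbb C^{2n}$ with density $f^2$. This gives $|E|\le C\operatorname{Cap}(E,\Omega)^a$ for every $a<2$. Combined with Kołodziej's Orlicz-space theorem [Ko], the same comparison leads to the condition $f^2\log^\alpha(e+f)\in L^1$ with $\alpha>2n$. We shall see that the true threshold is $2n-1$.

### New results

Let $B_R=\{|q|<R\}$ and $\omega_n=|B_1|=\pi^{2n}/(2n)!$. Extend functions on $\Omega$ by zero. Let $f^*$ be the decreasing rearrangement of $|f|$, and let $f^{**}(t)=t^{-1}\int_0^tf^*$. Define
$$[f]=\frac14\int_0^\infty f^{**}(\omega_nr^{4n})^{1/n}\,r\,dr=\frac1{16n\,\omega_n^{1/(2n)}}\int_0^\infty\big(t^{1/2}f^{**}(t)\big)^{1/n}\frac{dt}t .$$
The condition $[f]<\infty$ defines the Lorentz space $L^{2,1/n}(\Omega)$, which strictly contains $\bigcup_{p>2}L^p(\Omega)$.

A domain $\Omega$ is *hyperconvex* if $P_0(\Omega)$ contains a function that is negative in $\Omega$. Call $\varphi$ *admissible* if it is the boundary value of a function in $P(\bar\Omega)$. By Alesker's theorem, a strictly pseudoconvex domain is hyperconvex, and every continuous function on its boundary is admissible.

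**Theorem A.** *Let $\Omega$ be a bounded hyperconvex domain.*

1. *For every admissible $\varphi$ and every $0\le f\in L^{2,1/n}(\Omega)$, problem (1.1) has a unique solution.*
2. *The solutions with data $(f_1,\varphi_1)$ and $(f_2,\varphi_2)$ satisfy*
$$\|u_1-u_2\|_\infty\le\|\varphi_1-\varphi_2\|_\infty+[f_1-f_2]. \tag{1.2}$$
*For no $\Omega$ can the coefficient $1$ of $[f_1-f_2]$ be decreased.*
3. *If $0\le f_0\in L^1(\Omega)$ and $f_0\notin L^{2,1/n}(\Omega)$, there is $f\ge0$ on $\Omega$ with $f^*=f_0^*$ such that (1.1) has no solution for any $\varphi$.*

The geometric hypotheses are also necessary. Any solution extends $\varphi$, and a solution with $f=1$, $\varphi=0$ shows that $\Omega$ is hyperconvex.

**Corollary.** *The condition $f^2\log^\alpha(e+f)\in L^1(\Omega)$ guarantees solvability if and only if $\alpha>2n-1$.*

**Theorem B (symmetrization).** *In Theorem A(1), let $\varphi=0$ and $\Omega\subset B_R$. Then*
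$$u^*(\omega_nr^{4n})\le\frac14\int_r^Rf^{**}(\omega_ns^{4n})^{1/n}\,s\,ds\qquad(0\le r<R). \tag{1.3}$$
*Equality holds when $\Omega=B_R$ and $f$ is radial and nonincreasing.*

For the remaining statements we use the normalizations
$$dV=dV_n=\frac{dq}{\omega_n},\qquad Hu=\frac18\Big(\frac{\partial^2u}{\partial\bar q_i\partial q_j}\Big),\qquad \operatorname{MA}(u)=\det(Hu)\,dV .$$
Thus $V(B_r)=r^{4n}$, $H(|q|^2)=I$, and the equation in (1.1) reads $\operatorname{MA}(u)=8^{-n}f\,dV$. Put
$$\mathcal E(u)=\int_\Omega(-u)\operatorname{MA}(u),\qquad \operatorname{Cap}(E,\Omega)=\sup\Big\{\int_E\operatorname{MA}(v):v\in P(\Omega),\ -1\le v\le0\Big\}.$$
Allowing discontinuous $v$, as in [WZ], can only increase the capacity.

**Theorem C (isocapacitary and Sobolev inequalities).**

1. *If $E\subset\Omega\subset B_R$ are open and $V(E)=r^{4n}$ with $0<r<R$, then*
$$\operatorname{Cap}(E,\Omega)\ge\operatorname{Cap}(B_r,B_R)=(r^{-2}-R^{-2})^{-n}.$$
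*In particular, $V(E)\le\operatorname{Cap}(E,\Omega)^2$.*
2. *Every $u\in P_0(\Omega)$ satisfies*
$$\int_\Omega|u|^{2n+2}\,dV\le(2n+1)\,\mathcal E(u)^2 .$$
*The constant $2n+1$ is best possible, already for a ball.*

All of these follow from one inequality. For $u\in P_0(\Omega)$ put
$$M_u(\lambda)=\int_{\{u<-\lambda\}}\operatorname{MA}(u).$$
Negative powers of $0$ are read as $+\infty$.

**Theorem D.** *For every bounded open $\Omega\subset\mathbb H^n$, every $u\in P_0(\Omega)$ and every $\Lambda>0$,*
$$V(\{u\le-\Lambda\})^{-1/(2n)}\ge\int_0^\Lambda M_u(\lambda)^{-1/n}\,d\lambda. \tag{$S_n$}$$
*If $\Omega=B_R$, one may add $R^{-2}$ to the right side.*

For $n=1$ these are classical facts about the Laplacian in $\mathbb R^4$; see [T, M]. To my knowledge they are new for every $n\ge2$.

In the complex case, Berman and Berndtsson [BB] proved a symmetrization theorem for $S^1$-invariant functions. The sharp Moser–Trudinger inequality on the ball was recently proved without symmetry [CM, DWWZ]. The volume–capacity bound deduced in [DWWZ] exceeds the value for concentric balls by a dimensional factor. Our method is different and does not use the complex equation.

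### Method and credits

We prove $(S_n)$ together with the weaker statement that, for all $\Omega$, $u$ and $\Lambda$ as above,
$$\Lambda^n\,V(\{u\le-\Lambda\})^{1/2}\le\int_\Omega\operatorname{MA}(u). \tag{$W_n$}$$

Section 3 proves $(W_n)\Rightarrow(S_n)$ by following the energy along a family of envelopes. Such envelopes appear in [DR], and the variation of their energy is modelled on [BBo].

Section 4 proves $(S_{n-1})\Rightarrow(W_n)$ by slicing. Induction through the energy of slices comes from [ACKPZ]. To avoid any loss in the constant, we combine it with a version of Kiselman's minimum principle [Ki], Mokobodzki's lemma on reduced functions, and the Prékopa–Leindler inequality. The versions of the first two that we need are proved below.

The passage from $(S_n)$ to (1.3) follows Talenti [T]. The hyperconvex setting is modelled on Błocki [Bł].

## 2. Preliminaries

We use the following published facts.

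**(F1)** For $u_1,\dots,u_n\in P(\Omega)$ there is a nonnegative Radon measure $\operatorname{MA}(u_1,\dots,u_n)$. For smooth functions it is the mixed determinant $\det(Hu_1,\dots,Hu_n)\,dV$. It is local, symmetric, additive and positively homogeneous in each argument, and weakly continuous under locally uniform convergence. This follows from [A2, Theorem 2.1.2] by polarization, since mixed determinants of nonnegative matrices are nonnegative [A1].

**(F2)** For smooth $u_2,\dots,u_n$, the operator $\psi\mapsto\det(H\psi,Hu_2,\dots,Hu_n)$ is formally self-adjoint [A1, §2.1]; see also [WW]. Regularizing and testing against a cutoff gives the following consequence. If two $n$-tuples in $P(D)$ agree outside a compact subset of $D$, their mixed measures give $D$ the same mass.

**(F3)** If $u,v\in P(\bar\Omega)$ and $\operatorname{MA}(u)\le\operatorname{MA}(v)$, then $u-v$ attains its minimum on $\partial\Omega$ [A2, Theorem 2.1.3].

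**(F4)** On a ball, (1.1) is solvable for continuous $\varphi$ and $0\le f\in C(\bar\Omega)$ [A2, Theorem 0.1.3].

**Radial functions.** If $v=h(s)$ with $s=|q|^2$, then $Hv=h'I+\frac12h''qq^*$. Its eigenvalues are $h'$, taken $n-1$ times, and $(s^2h')'/(2s)$. In particular, $-|q|^{-2}$ is psh away from $0$. For smooth $v$ we obtain
$$\int_{\{|q|^2<s\}}\operatorname{MA}(v)=(s^2h'(s))^n. \tag{2.1}$$
Let $f\ge0$ be bounded and radial, with mean $\bar f(r)$ over $B_r$. Then the solution of (1.1) on $B_R$ with $\varphi=0$ is
$$v(q)=-\frac14\int_{|q|}^R\bar f(r)^{1/n}\,r\,dr. \tag{2.2}$$
For smooth positive $f$ this follows from (2.1). The general case follows by bounded a.e. approximation and (F1).

The next two lemmas are standard in pluripotential theory, and we include their proofs for completeness. In $\operatorname{MA}(u^j,v^{n-j})$ the exponents denote repeated arguments.

**Lemma 1.**

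(a) *If $v\le u$ in $P(\Omega)$, then $\mathbf 1_{\{u=v\}}\operatorname{MA}(v)\le\operatorname{MA}(u)$.*

(b) *If $u,v\in P(\bar\Omega)$ and $u\ge v$ on $\partial\Omega$, then $\int_{\{u<v\}}\operatorname{MA}(u^j,v^{n-j})$ is nondecreasing in $j$.*

(c) *If $u\le v$ in $P_0(\Omega)$, then $\int_\Omega\operatorname{MA}(v)\le\int_\Omega\operatorname{MA}(u)$.*

(d) *If in (c) the mass of $\operatorname{MA}(u)$ is finite, then*
$$\mathcal E(u)-\mathcal E(v)\ge(n+1)\int_\Omega(v-u)\operatorname{MA}(v).$$

*Proof.* (a) The function $\max(u,v+\varepsilon)$ equals $v+\varepsilon$ near $\{u=v\}$, so its measure dominates $\mathbf 1_{\{u=v\}}\operatorname{MA}(v)$. It tends uniformly to $u$ as $\varepsilon\to0$.

(b) Let $S$ be an $(n-1)$-tuple of copies of $u$ and $v$, and let $D=\{u<v\}$. The function $\max(u,v-\varepsilon)$ equals $u$ outside a compact subset of $D$. By (F2),
$$\int_{\{u<v-\varepsilon\}}\operatorname{MA}(v,S)\le\int_D\operatorname{MA}(\max(u,v-\varepsilon),S)=\int_D\operatorname{MA}(u,S).$$
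Let $\varepsilon\to0$.

(c) Apply (b) to $(1+\varepsilon)u$ and $v$, and let $\varepsilon\to0$. The set in (b) is then $\{u<0\}$. Its complement is a union of components of $\Omega$ on which $u=v=0$.

(d) Since $u+v\ge2u$, all mixed measures of $u$ and $v$ are finite by (c). Put $u_\varepsilon=\max(u,-\varepsilon)$. The difference $u-u_\varepsilon$ has compact support, so (F2) and regularization give
$$\int(u-u_\varepsilon)\operatorname{MA}(v,S)=\int v\operatorname{MA}(u,S)-\int v\operatorname{MA}(u_\varepsilon,S)\ge\int v\operatorname{MA}(u,S).$$
Let $\varepsilon\to0$, and repeat with $u$ and $v$ exchanged. This gives $\int u\operatorname{MA}(v,S)=\int v\operatorname{MA}(u,S)$. Hence
$$\mathcal E(u)-\mathcal E(v)=\sum_{j=0}^n\int(v-u)\operatorname{MA}(u^j,v^{n-j})=\sum_{j=0}^n\int_0^\infty\!\int_{\{u<v-s\}}\operatorname{MA}(u^j,v^{n-j})\,ds.$$
By (b), each term is at least the term with $j=0$. ∎

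**Lemma 2.** *Let $0\le g\in C_c(\mathbb H^n)$ and $h\in C(\bar\Omega)$, and set*
$$\mathcal F=\{v\in P(\bar\Omega):v\le h,\ \operatorname{MA}(v)\ge g\,dV\}.$$
*Suppose that some $v_0\in\mathcal F$ equals $h$ on $\partial\Omega$. Then $\mathcal F$ has a largest element $U$. If $g=0$, then $\operatorname{MA}(U)$ is carried by $\{U=h\}$. If $h$ is harmonic in $\Omega$, then $\operatorname{MA}(U)=g\,dV$.*

*Proof.* By Lemma 1(a), $\mathcal F$ is closed under maxima. Let $U=\sup\mathcal F$ and $\Omega\subset B_R$. We use Walsh's translation argument [Wl].

Fix $\varepsilon>0$. For $v\in\mathcal F$ define
$$\tilde v(q)=v(q+\xi)+\varepsilon(|q|^2-R^2-1)\qquad\text{on }D=\Omega\cap(\Omega-\xi).$$
The functions $g,h,v_0$ are uniformly continuous. So for $|\xi|$ small, independently of $v$, we have $\tilde v\le h$ and
$$\operatorname{MA}(\tilde v)\ge(g(\cdot+\xi)+\varepsilon^n)\,dV\ge g\,dV .$$
For such $\xi$ we also have $\tilde v<v_0$ on $\partial D$, since there $q$ or $q+\xi$ lies in $\partial\Omega$. Thus $\max(v_0,\tilde v)$, extended by $v_0$, belongs to $\mathcal F$. It follows that $U(q+\xi)\le U(q)+\varepsilon(R^2+1)$ on $D$.

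Together with $v_0\le U\le h$, this shows that $U\in C(\bar\Omega)$. By Dini's theorem, $U$ is a uniform limit of members of $\mathcal F$. Hence $U\in\mathcal F$.

Given a ball $B\Subset\Omega$, use (F4) to replace $U$ in $B$ by the solution of $\operatorname{MA}=g\,dV$ with the same boundary values. By (F3), the resulting function $U'$ satisfies $U'\ge U$. It is therefore psh in $\Omega$, and $\operatorname{MA}(U')\ge g\,dV$ because $|\partial B|=0$. So $U'=U$ whenever $U'\le h$.

If $h$ is harmonic, then $U'\le h$ for every $B$, by the maximum principle. If $U(q_0)<h(q_0)$, then $U'\le h$ for small balls about $q_0$, because $U'\le\max_{\partial B}U$ on $B$. This proves the last two assertions. ∎

Finally, we shall use the elementary identity
$$x^{-1/n}=\gamma_n\int_0^\infty(t-x)_+\,t^{-2-1/n}\,dt\qquad(x\ge0),\qquad\gamma_n=\frac{n+1}{n^2}. \tag{2.3}$$

## 3. The implication $(W_n)\Rightarrow(S_n)$

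Assume $(W_n)$. Let $u\in P_0(\Omega)$, $K=\{u\le-\Lambda\}$ and $M=M_u$. We may assume $V(K)>0$.

It suffices to treat $u+\varepsilon\in P_0(\{u<-\varepsilon\})$ at the level $\Lambda-\varepsilon$ and let $\varepsilon\to0$. So we may assume that $\operatorname{MA}(u)$ has finite mass. By (F2), replacing $u$ by $\max(u,-\Lambda)$ changes neither $K$ nor $M$ on $[0,\Lambda)$. So we may also assume $u\ge-\Lambda$.

For $0\le\tau\le\Lambda$, let $u_\tau$ be the largest element of $P(\bar\Omega)$ below $\min(u+\tau,0)$. It exists by Lemma 2 with $g=0$ and $v_0=u$. It belongs to $P_0(\Omega)$ and increases with $\tau$. Put
$$\mu_\tau=\operatorname{MA}(u_\tau),\qquad N(\tau)=\mu_\tau(\Omega).$$
By Lemma 1(c), $N$ is finite and nonincreasing.

The set $\{u_\tau=0\}\cap\Omega$ is a union of components of $\Omega$ and carries no mass. Lemma 2 and Lemma 1(a) therefore give
$$u_\tau=u+\tau\quad\mu_\tau\text{-a.e.},\qquad\mu_\tau\le\mathbf 1_{\{u<-\tau\}}\operatorname{MA}(u). \tag{3.1}$$
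In particular, $N\le M$. Since $u_\tau\le-(\Lambda-\tau)$ on $K$, the hypothesis $(W_n)$ gives
$$N(\tau)\ge(\Lambda-\tau)^n\,V(K)^{1/2}. \tag{3.2}$$

We claim that
$$(n+1)\int_\tau^\Lambda N(\lambda)\,d\lambda\le\mathcal E(u_\tau)\le\int_\tau^\Lambda\min\{M(\lambda),N(\tau)\}\,d\lambda. \tag{3.3}$$
If $\tau<\tau'$, then $u_{\tau'}-u_\tau\ge\tau'-\tau$ holds $\mu_{\tau'}$-a.e., by (3.1). Lemma 1(d) yields
$$\mathcal E(u_\tau)-\mathcal E(u_{\tau'})\ge(n+1)(\tau'-\tau)N(\tau').$$
Summing over finer and finer partitions of $[\tau,\Lambda]$ proves the first inequality in (3.3). The second follows from (3.1), because
$$\mathcal E(u_\tau)=\int(-u-\tau)\,d\mu_\tau=\int_\tau^\Lambda\mu_\tau(\{u<-\lambda\})\,d\lambda .$$

Fix $t>0$ and let $I_t=\{\tau\in(0,\Lambda):N(\tau)\le t\}$. This set is empty or is an interval with right endpoint $\Lambda$. Letting $\tau$ decrease to its left endpoint in (3.3), we get
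$$(n+1)\int_{I_t}N\le\int_{I_t}\min(M,t).$$
On $(0,\Lambda)\setminus I_t$ we have $M\ge N>t$. Therefore
$$\int_0^\Lambda(t-M(\lambda))_+\,d\lambda=\int_{I_t}\big(t-\min(M,t)\big)\le\int_{I_t}\big(t-(n+1)N(\tau)\big)\,d\tau. \tag{3.4}$$

For numbers $\delta>0$ and $x\ge0$, direct integration gives
$$\int_{\max(x,\delta)}^\infty\big(t-(n+1)x\big)\,t^{-2-1/n}\,dt=n\,\delta^{-1-1/n}(\delta-x)_+ .$$
Multiply (3.4) by $t^{-2-1/n}$ and integrate over $t>\delta$. Fubini's theorem applies, since $|t-(n+1)N|\le nt$ on $I_t$. Using (3.2), we obtain
$$\begin{aligned}
\int_\delta^\infty\!\int_0^\Lambda(t-M(\lambda))_+\,d\lambda\;t^{-2-1/n}dt
&\le n\,\delta^{-1-1/n}\int_0^\Lambda(\delta-N(\tau))_+\,d\tau\\
&\le n\,\delta^{-1-1/n}\int_0^\infty\big(\delta-s^nV(K)^{1/2}\big)_+\,ds\\
&=\gamma_n^{-1}\,V(K)^{-1/(2n)}.
\end{aligned}$$
As $\delta\to0$, the left side tends to $\gamma_n^{-1}\int_0^\Lambda M^{-1/n}$, by (2.3). This is $(S_n)$. ∎

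## 4. Proof of Theorem D

### 4.1. Reduction of $(W_n)$ to smooth functions

By homogeneity, take $\Lambda=1$. It suffices to prove $(W_n)$ under the assumption that
$$u\text{ is smooth near }\bar\Omega,\qquad-1\le u\le0\text{ on }\bar\Omega. \tag{4.1}$$

To see this, fix $0<\varepsilon<1/2$. The function $\tilde u=\max(u,-1+\varepsilon)$ has the same total mass as $u$, and it is constant near $K=\{u\le-1\}$. For small $\delta$, its standard mollifications $\tilde u_\delta\ge\tilde u$ are smooth and psh near the compact set $L=\{u\le-\varepsilon\}$. They equal $-1+\varepsilon$ on $K$.

The set $\Omega_\delta=\{q\in L:\tilde u_\delta(q)<-\varepsilon\}$ is open. The function $(\tilde u_\delta+\varepsilon)/(1-2\varepsilon)$ lies in $P_0(\Omega_\delta)$, satisfies (4.1) there, and equals $-1$ on $K$. So the smooth case and (F1) give
$$(1-2\varepsilon)^nV(K)^{1/2}\le\limsup_{\delta\to0}\int_L\operatorname{MA}(\tilde u_\delta)\le\int_\Omega\operatorname{MA}(u).$$
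Now let $\varepsilon\to0$.

### 4.2. Dimension one

Here $\operatorname{MA}(u)=(4\pi^2)^{-1}\Delta u\,dq$. The classical isocapacitary inequality in $\mathbb R^4$ [M, Chapter 2] states that
$$\int|\nabla\phi|^2\ge4\pi^2V_1(K)^{1/2}$$
whenever $\phi$ is Lipschitz, has compact support, and is at least $1$ on $K$. Under (4.1),
$$\int_\Omega|\nabla(-u-\varepsilon)_+|^2=\int_\Omega(-u-\varepsilon)_+\,\Delta u\le4\pi^2\int_\Omega\operatorname{MA}(u).$$
Taking $\phi=(-u-\varepsilon)_+/(1-\varepsilon)$ and letting $\varepsilon\to0$ proves $(W_1)$.

Let $\mathcal S$ be the cone of continuous superharmonic functions $v\ge0$ on $\mathbb H$ with $v(w)=O(|w|^{-2})$ at infinity. Let $\|v\|$ be the total mass of $-\Delta v/(4\pi^2)$. By the Riesz representation,
$$\|v\|=\lim_{r\to\infty}r^2\cdot\big(\text{mean of }v\text{ over }\{|w|=r\}\big).$$
Thus $\|\cdot\|$ is finite, additive and monotone on $\mathcal S$. Apply $(W_1)$ to $\varepsilon-v$ on $\{v>\varepsilon\}$ and let $\varepsilon\to0$. This gives
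$$c\,V_1(\{v\ge c\})^{1/2}\le\|v\|\qquad(v\in\mathcal S,\ c>0). \tag{4.2}$$

### 4.3. The implication $(S_{n-1})\Rightarrow(W_n)$

Let $n\ge2$ and $k=n-1$, and assume $(S_k)$. Let $u\in P_0(\Omega)$ satisfy (4.1). Put
$$K=\{u=-1\},\qquad\mathfrak m=\int_\Omega\operatorname{MA}(u),\qquad\kappa=\frac{n\,\omega_n}{\omega_k\,\omega_1}=\frac1{2n-1}.$$
We must prove that $V_n(K)^{1/2}\le\mathfrak m$.

Write $q=(z,w)\in\mathbb H^k\times\mathbb H$, and denote the slices of $\Omega$ and $K$ by $\Omega_w$ and $K_w$. Then $u(\cdot,w)\in P_0(\Omega_w)$. For $\lambda\ge0$ and $t>0$ define
$$m(w,\lambda)=\int_{\{z\in\Omega_w:\ u(z,w)<-\lambda\}}\det(H_zu)\,dV_k(z),$$
$$G(w,\lambda)=\int_\lambda^\infty m(w,s)\,ds=\int_{\Omega_w}(-u-\lambda)_+\det(H_zu)\,dV_k(z),$$
$$b_t(w)=\int_0^1(t-m(w,\lambda))_+\,d\lambda=\max_{0\le\lambda\le1}\big[(1-\lambda)t-G(w,\lambda)\big].$$
The last equality holds because $m(w,\cdot)$ is nonincreasing and vanishes on $[1,\infty)$.

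By (4.1), $G$ is continuous with compact support in $\mathbb H\times[0,\infty)$. It is convex in $\lambda$. The function $b_t$ is continuous and nonnegative, and it equals $t$ outside a compact set. By (2.3) and $(S_k)$,
$$\gamma_k\int_0^\infty b_s(w)\,s^{-2-1/k}\,ds=\int_0^1m(w,\lambda)^{-1/k}\,d\lambda\le V_k(K_w)^{-1/(2k)}. \tag{4.3}$$

Let $\nu$ be the image of $\operatorname{MA}(u)|_\Omega$ under $(z,w)\mapsto w$. It has a bounded density with compact support. Hence
$$T(w)=\kappa\int|w-w'|^{-2}\,d\nu(w')$$
belongs to $\mathcal S$, with $\Delta T=-4\pi^2\kappa\,\nu$ and $\|T\|=\kappa\mathfrak m$.

**Step 1.** *For every real affine function $\ell$ on $\mathbb H$, the function $G(w,\ell(w))-T(w)$ is subharmonic on $\{\ell>0\}$.*

Let $\mathcal L\psi=\det(H\psi,Hu,\dots,Hu)$. On $\Omega$ put
$$g=(-u-\ell(w))_+=\max(u,-\ell(w))-u.$$
Since $\max(u,-\ell)$ is psh, $\mathcal Lg\ge-\det Hu$ in the sense of distributions.

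Let $0\le\phi\in C_c^\infty(\{\ell>0\})$, regarded as a function of $(z,w)$. The only nonzero entry of $H\phi$ is the last diagonal entry, $\Delta\phi/8$. Therefore
$$\mathcal L\phi=\frac{\Delta\phi}{8n}\det(H_zu).$$
Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and with $\chi=1$ near the compact set $\{u\le-\min_{\operatorname{supp}\phi}\ell\}$. Then $g\,\mathcal L\phi=g\,\mathcal L(\chi\phi)$. Since $8n\omega_n/\omega_k=4\pi^2\kappa$, (F2) gives
$$\begin{aligned}
\int G(w,\ell(w))\,\Delta\phi\,dw&=4\pi^2\kappa\int_\Omega g\,\mathcal L(\chi\phi)\,dV_n\\
&\ge-4\pi^2\kappa\int_\Omega\chi\phi\operatorname{MA}(u)\\
&\ge-4\pi^2\kappa\int\phi\,d\nu=\int T\,\Delta\phi\,dw .
\end{aligned}$$

**Step 2.** *For every $t>0$, the function $T+b_t$ is superharmonic on $\mathbb H$.*

We have $-(T+b_t)=\min_{0\le\lambda\le1}\Phi(\cdot,\lambda)$, where
$$\Phi(w,\lambda)=G(w,\lambda)-T(w)-(1-\lambda)t .$$
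Average $\Phi(w+w',\lambda+\lambda')$ against a smooth probability density supported in $\{|w'|<\varepsilon,\ 0<\lambda'<\varepsilon\}$. Then subtract $\varepsilon\sqrt{\lambda(1-\lambda)}$, and call the result $\Psi$.

The function $\Psi$ is smooth on $\mathbb H\times(0,1)$, and $\Psi_{\lambda\lambda}>0$. By Step 1, $\Psi(w,\ell(w))$ is subharmonic on $\{0<\ell<1\}$ for every affine $\ell$. Moreover, $\Psi_\lambda$ tends to $-\infty$ as $\lambda\to0$ and to $+\infty$ as $\lambda\to1$. So $\Psi(w,\cdot)$ has a unique minimum point $\lambda(w)\in(0,1)$, which is smooth in $w$ by the implicit function theorem.

Since $\Psi_\lambda=0$ at the minimum point,
$$\Delta\big[\Psi(w,\lambda(w))\big]=\Delta_w\Psi+2\nabla\lambda\cdot\nabla_w\Psi_\lambda+|\nabla\lambda|^2\Psi_{\lambda\lambda}.$$
At a given point, the right side is the Laplacian of $\Psi(w,\ell(w))$, where $\ell$ is the affine function tangent to $\lambda(\cdot)$ there. It is therefore nonnegative. Thus $\min_\lambda\Psi$ is subharmonic. As $\varepsilon\to0$, it converges uniformly to $\min_\lambda\Phi$.

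**Step 3.** *There are functions $T_t\in\mathcal S$, $t>0$, with $T_t\le T$, such that for $0<t<s$,*
$$T_t-T_s\in\mathcal S,\qquad T_t-T_s\ge s-t-b_s. \tag{4.4}$$

Let $T_t$ be the infimum of all continuous superharmonic majorants of $(T-t)_+$ on $\mathbb H$. One such majorant is $T$. If $v$ is a majorant, so is $v(\cdot+\xi)+\|T(\cdot+\xi)-T\|_\infty$. Since $T$ is uniformly continuous, so is $T_t$. The super-mean-value inequality passes to infima, so $T_t\in\mathcal S$.

By Step 2, $T+b_t-t$ is superharmonic. It equals $T$ outside a compact set, so it is nonnegative by the minimum principle. It is also at least $T-t$. It is therefore one of the majorants, and
$$T-t\le T_t\le T-t+b_t .$$
This proves the inequality in (4.4).

The definition of $T_t$ gives $0\le T_t-T_s\le s-t$. On the open set $\{T_s>T-s\}$ the function $T_s$ is harmonic, because its Poisson modification in a sufficiently small ball is still a majorant of $(T-s)_+$. So $T_t-T_s$ is superharmonic on that set.

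At any other point, $T_t-T_s\ge(T-t)-(T-s)=s-t$. Such a point is a global maximum of $T_t-T_s$, so the super-mean-value inequality holds there too. Hence $T_t-T_s\in\mathcal S$.

**Step 4.** *There are functions $Z_t\in\mathcal S$, $t>0$, such that*
$$Z_t(w)\ge1-t^{1/k}\,V_k(K_w)^{-1/(2k)},\qquad\int_0^\infty\|Z_t\|\,dt\le\frac{\kappa\mathfrak m}n. \tag{4.5}$$

Define
$$Z_t=\gamma_k\,t^{1/k}\int_t^\infty(T_t-T_s)\,s^{-2-1/k}\,ds=\frac{\gamma_k}t\int_1^\infty(T_t-T_{\theta t})\,\theta^{-2-1/k}\,d\theta .$$
By (4.4) and the bound $T_t-T_s\le T$, this function belongs to $\mathcal S$. The first inequality in (4.5) follows from (4.4), (2.3) and (4.3).

The function $a(t)=\|T_t\|$ is nonincreasing, with values in $[0,\kappa\mathfrak m]$. For $\theta>1$, Frullani's formula gives
$$\int_0^\infty\frac{a(t)-a(\theta t)}t\,dt=\big(a(0+)-a(\infty)\big)\log\theta\le\kappa\mathfrak m\log\theta .$$
Consequently,
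$$\int_0^\infty\|Z_t\|\,dt\le\kappa\mathfrak m\,\gamma_k\int_1^\infty\theta^{-2-1/k}\log\theta\,d\theta=\frac{\kappa\mathfrak m}{k+1}=\frac{\kappa\mathfrak m}{n}.$$

**Step 5. Conclusion.** For $x,y>0$ put
$$\sigma(x)=V_1(\{w:V_k(K_w)\ge x\}),\qquad\beta(y)=\big(1-y^{1/(2k)}\big)_+^2 .$$
If $V_k(K_w)\ge x$, then $Z_{\sqrt{xy}}(w)\ge1-y^{1/(2k)}$ by (4.5). Hence (4.2) gives
$$\|Z_{\sqrt{xy}}\|\ge\sqrt{\sigma(x)\beta(y)}\qquad(x,y>0).$$

The Prékopa–Leindler inequality [G] states that nonnegative measurable functions on $\mathbb R$ with $h\big(\frac{\xi+\eta}2\big)\ge\sqrt{h_1(\xi)h_2(\eta)}$ for all $\xi,\eta$ satisfy $\int h\ge\big(\int h_1\int h_2\big)^{1/2}$. Apply it to $h(\xi)=e^\xi\|Z_{e^\xi}\|$, $h_1(\xi)=e^\xi\sigma(e^\xi)$ and $h_2(\xi)=e^\xi\beta(e^\xi)$. With (4.5), this yields
$$\frac{\kappa\mathfrak m}n\ge\Big(\int_0^\infty\sigma\Big)^{1/2}\Big(\int_0^\infty\beta\Big)^{1/2}.$$
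By Fubini's theorem and a direct calculation,
$$\int_0^\infty\sigma=\frac{\omega_n}{\omega_k\omega_1}V_n(K)=\frac\kappa nV_n(K),\qquad\int_0^\infty\beta=\frac1{(2k+1)(k+1)}=\frac\kappa n .$$
Thus $\mathfrak m\ge V_n(K)^{1/2}$, which is $(W_n)$.

By Sections 3 and 4.2 and induction, $(W_n)$ and $(S_n)$ hold for every $n$.

### 4.4. The additional term on a ball

Let $u\in P_0(B_R)$ and $0<\varepsilon<\Lambda$. Choose $A>0$ so large that $\rho=A(R^{-2}-|q|^{-2})$ satisfies $\rho<u-\varepsilon$ on the compact set $\{u\le-\varepsilon\}$. Define $U=\max(u-\varepsilon,\rho)$ in $B_R$, and $U=\rho$ outside $B_R$. Then $U$ is continuous and psh on $\mathbb H^n$.

For $0<c<AR^{-2}$, the set $\{U<c\}$ is a ball of radius greater than $R$. By (F2) and (2.1), its $\operatorname{MA}(U)$-mass is $A^n$. For $\lambda>\varepsilon$ we have $\{U<-\lambda-\varepsilon\}=\{u<-\lambda\}$, and $U=u-\varepsilon$ on this set.

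Apply $(S_n)$ to $U-c$ on $\{U<c\}$, at the level $c+\varepsilon+\Lambda$. We obtain
$$V(\{u\le-\Lambda\})^{-1/(2n)}\ge\frac cA+\int_\varepsilon^\Lambda M_u(\lambda)^{-1/n}\,d\lambda .$$
Let $c\uparrow AR^{-2}$ and then $\varepsilon\downarrow0$. This completes the proof of Theorem D. ∎

## 5. The Dirichlet problem

**Lemma 3.** *If $u\in P_0(B_R)$ and $\operatorname{MA}(u)=8^{-n}f\,dV$ with $f\in L^1(B_R)$, then (1.3) holds. In particular, $\|u\|_\infty\le[f]$.*

*Proof.* Let $0<\Lambda<u^*(\omega_nr^{4n})$, so that $V(\{u\le-\Lambda\})>r^{4n}$. Define $s(\lambda)$ on $[0,\Lambda]$ by
$$s(\lambda)^{-2}=R^{-2}+\int_0^\lambda M_u^{-1/n}.$$
Theorem D gives $V(\{u\le-\lambda\})\le s(\lambda)^{4n}$. So $s$ is absolutely continuous and decreasing, with $s(0)=R$ and $s(\Lambda)>r$. Since $\int_Ef\le\int_0^{|E|}f^*$ for every measurable $E$,
$$M_u(\lambda)\le8^{-n}s(\lambda)^{4n}f^{**}(\omega_ns(\lambda)^{4n}).$$
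Hence, for almost every $\lambda$,
$$1=-2s^{-3}s'M_u^{1/n}\le-\tfrac14\,s\,s'\,f^{**}(\omega_ns^{4n})^{1/n}.$$
Integration over $[0,\Lambda]$ shows that $\Lambda$ is at most the right side of (1.3). ∎

**Proof of Theorem A.** Uniqueness follows from (F3). Fix $R$ with $\Omega\Subset B_R$.

*Continuous densities.* Suppose first that $0\le f\in C_c(\Omega)$. Let $\rho\in P_0(\Omega)$ be negative in $\Omega$, and let $\psi\in P(\bar\Omega)$ extend $\varphi$. The function $-\rho$ is positive, superharmonic, and tends to zero at $\partial\Omega$. By Bouligand's barrier criterion [AG, §6.6], $\varphi$ has a harmonic extension $h\in C(\bar\Omega)$.

Choose $A$ with $A\rho<|q|^2-R^2$ on $\operatorname{supp}f$. For large $C$, the function
$$v_0=\psi+C\max(A\rho,\ |q|^2-R^2)$$
satisfies $\operatorname{MA}(v_0)\ge8^{-n}f\,dV$. It equals $h$ on $\partial\Omega$, so $v_0\le h$. Lemma 2 now gives a solution of (1.1).

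*Stability.* Let $u_1,u_2$ be solutions with data $(f_1,\varphi_1)$ and $(f_2,\varphi_2)$. Suppose that there is $v\in P_0(B_R)$ with $\operatorname{MA}(v)=8^{-n}|f_1-f_2|\,dV$. Then
$$\operatorname{MA}(u_2+v)\ge\operatorname{MA}(u_2)+\operatorname{MA}(v)\ge\operatorname{MA}(u_1).$$
By (F3), the inequality $v\le0$, and Lemma 3,
$$u_1-u_2\ge v-\|\varphi_1-\varphi_2\|_\infty\ge-[f_1-f_2]-\|\varphi_1-\varphi_2\|_\infty .$$
By symmetry, (1.2) holds whenever such a $v$ exists. By (F4), this includes the case $f_1,f_2\in C_c(\Omega)$.

*Existence in general.* We have $[g_1+g_2]\le[g_1]+[g_2]$, because $(g_1+g_2)^{**}\le g_1^{**}+g_2^{**}$. Moreover, if $|g_j|\le g$, $[g]<\infty$ and $\|g_j\|_1\to0$, then $[g_j]\to0$. This follows by dominated convergence from
$$g_j^{**}(t)\le\min\{g^{**}(t),\ \|g_j\|_1/t\}.$$

Given $0\le f\in L^{2,1/n}(\Omega)$, first truncate $f$. Then approximate each truncation in $L^1$ by uniformly bounded nonnegative functions in $C_c(\Omega)$. This gives $0\le f_j\in C_c(\Omega)$ with $[f-f_j]+\|f-f_j\|_1\to0$.

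By the stability estimate, the solutions with data $(f_j,\varphi)$ converge uniformly on $\bar\Omega$. By (F1), their limit solves (1.1). This proves (1). Applied to $B_R$, it supplies the function $v$ for all $f_1,f_2\in L^{2,1/n}(\Omega)$, so (1.2) holds in general.

*Sharpness of the constant.* Translate so that $B_d\Subset\Omega$ for some $d>0$. For $\varepsilon<d$, the density $f_\varepsilon=\varepsilon^{-2n}\mathbf 1_{B_\varepsilon}$ has $[f_\varepsilon]=1/4$. Let $u_\varepsilon\in P_0(\Omega)$ be the corresponding solution. By (F3), it lies below the radial solution (2.2) on $B_d$. Thus
$$\|u_\varepsilon\|_\infty\ge\frac14\Big(1-\frac{\varepsilon^2}{2d^2}\Big).$$
Comparing with the zero solution and letting $\varepsilon\to0$ completes the proof of (2).

*Optimality of the class.* Keep $B_d\Subset\Omega$, and define $f(q)=f_0^*(|\Omega\cap B_{|q|}|)$ on $\Omega$. The map $q\mapsto|\Omega\cap B_{|q|}|$ sends Lebesgue measure on $\Omega$ to Lebesgue measure on $(0,|\Omega|)$. So $f^*=f_0^*$. For $r\le d$, the mean of $f$ over $B_r$ is $f_0^{**}(\omega_nr^{4n})$.

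Suppose that $u$ solves (1.1). Let $v_j\in P_0(B_d)$ be the radial solution with density $\min(f,j)$. By (F3),
$$u(0)\le v_j(0)+\max_{\partial B_d}u .$$
By (2.2) and monotone convergence,
$$v_j(0)\longrightarrow-\frac14\int_0^df_0^{**}(\omega_nr^{4n})^{1/n}\,r\,dr .$$
This limit is $-\infty$, because $[f_0]=\infty$ while the integral over $(d,\infty)$ is finite for $f_0\in L^1$. This contradiction proves (3). ∎

**Proof of Theorem B.** Let $v\in P_0(B_R)$ be the solution with density $f\mathbf 1_\Omega$. By (F3), $v\le u\le0$ in $\Omega$. So $u^*\le v^*$, and Lemma 3 gives (1.3). The equality statement follows by applying (2.2) to $\min(f,j)$ and passing to the limit with (1.2). ∎

**Proof of the Corollary.** Put $a_j=4^j|\{f>2^j\}|$ for $j\ge1$. By the standard description of Lorentz spaces through distribution functions (see [H]), $[f]<\infty$ if and only if $\sum a_j^{1/(2n)}<\infty$. The Orlicz condition is equivalent to $\sum j^\alpha a_j<\infty$. Hölder's inequality gives
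$$\sum a_j^{1/(2n)}\le\Big(\sum j^\alpha a_j\Big)^{1/(2n)}\Big(\sum j^{-\alpha/(2n-1)}\Big)^{1-1/(2n)}.$$
So Theorem A(1) applies when $\alpha>2n-1$.

Conversely, choose $f_0$ with $a_j=(j\log j)^{-2n}$ for large $j$. It satisfies the Orlicz condition for every $\alpha\le2n-1$, but $[f_0]=\infty$. Now apply Theorem A(3). ∎

## 6. Proof of Theorem C

**(1)** Restriction of competitors gives $\operatorname{Cap}(E,\Omega)\ge\operatorname{Cap}(E,B_R)$, so we may assume $\Omega=B_R$. Let $K\subset E$ be compact and of positive measure. Choose $h\in C_c(E)$ with $-1\le h\le0$ and $h=-1$ on $K$.

Apply Lemma 2 with $g=0$ and $v_0=\max(-1,C(|q|^2-R^2))$, where $C$ is large. We obtain $U\in P_0(B_R)$ with $-1\le U<0$ in $B_R$ and $U=-1$ on $K$. Its measure is carried by $\{U=h\}\cap B_R\subset E$. Hence $M_U\le\operatorname{Cap}(E,B_R)$, and Theorem D gives
$$V(K)^{-1/(2n)}\ge R^{-2}+\operatorname{Cap}(E,B_R)^{-1/n}.$$
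Exhausting $E$ by compact sets gives $\operatorname{Cap}(E,B_R)\ge(r^{-2}-R^{-2})^{-n}$.

It remains to check equality for $E=B_r$. By (F2) and (2.1), the function
$$u_0=\max\Big(-1,\ \frac{R^{-2}-|q|^{-2}}{r^{-2}-R^{-2}}\Big)$$
has total mass $(r^{-2}-R^{-2})^{-n}$. If $v\in P(B_R)$ and $-1\le v\le0$, then
$$B_r\subset\{(1+2\varepsilon)u_0<v-\varepsilon\}\Subset B_R .$$
Lemma 1(b), applied on a slightly smaller ball than $B_R$, gives
$$\int_{B_r}\operatorname{MA}(v)\le(1+2\varepsilon)^n(r^{-2}-R^{-2})^{-n}.$$
Let $\varepsilon\to0$.

**(2)** Assume that $\Lambda=\|u\|_\infty>0$ and $\mathcal E(u)<\infty$. By $(S_n)$, the function $y(\lambda)=\int_0^\lambda M_u^{-1/n}$ is finite for $\lambda<\Lambda$. So the monotone function $M_u$ is positive and finite on $(0,\Lambda)$, and $y$ is locally bi-Lipschitz there.

Let $\psi$ be the inverse of $y$, extended by the constant $\Lambda$ if $y$ is bounded. Then $\psi(0)=0$ and
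$$\int_0^\infty(\psi')^{n+1}\,dy=\int_0^\Lambda M_u\,d\lambda=\mathcal E(u).$$
Moreover, $(S_n)$ gives $V(\{|u|>\psi(y)\})\le y^{-2n}$ for all $y>0$. Hence
$$\int_\Omega|u|^{2n+2}\,dV\le2n\int_0^\infty\psi^{2n+2}\,y^{-2n-1}\,dy .$$

Bliss's inequality [Bl], with exponents $p$ and $2p$ where $p>1$, states the following. Among nondecreasing absolutely continuous $\psi$ with $\psi(0)=0$, the quotient
$$\int_0^\infty\psi^{2p}\,y^{1-2p}\,dy\Big/\Big(\int_0^\infty(\psi')^p\,dy\Big)^2$$
is maximal for $\psi_0(y)=y/(1+y)$. For $p=n+1$ we compute
$$\int_0^\infty(\psi_0')^{n+1}\,dy=\frac1{2n+1}=2n\int_0^\infty\psi_0^{2n+2}\,y^{-2n-1}\,dy .$$
This gives the inequality with the constant $2n+1$.

For sharpness, take $u=(1+R^2)^{-1}-(1+|q|^2)^{-1}$ on $B_R$. It is psh, with $\operatorname{MA}(u)=(1+|q|^2)^{-2n-1}\,dV$. As $R\to\infty$, both $\mathcal E(u)$ and $\int|u|^{2n+2}\,dV$ tend to
$$\int_{\mathbb H^n}(1+|q|^2)^{-2n-2}\,dV=\frac1{2n+1}.$$
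The inequality is invariant under dilations, so the constant is sharp on every ball. ∎

## References

[ACKPZ] P. Åhag, U. Cegrell, S. Kołodziej, H. H. Pham, A. Zeriahi, *Partial pluricomplex energy and integrability exponents of plurisubharmonic functions*, Adv. Math. 222 (2009).

[A1] S. Alesker, *Non-commutative linear algebra and plurisubharmonic functions of quaternionic variables*, Bull. Sci. Math. 127 (2003).

[A2] S. Alesker, *Quaternionic Monge–Ampère equations*, J. Geom. Anal. 13 (2003). Theorem numbers refer to the arXiv version.

[AG] D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[BB] R. Berman, B. Berndtsson, *Symmetrization of plurisubharmonic and convex functions*, Indiana Univ. Math. J. 63 (2014).

[BBo] R. Berman, S. Boucksom, *Growth of balls of holomorphic sections and energy at equilibrium*, Invent. Math. 181 (2010).

[Bl] G. A. Bliss, *An integral inequality*, J. London Math. Soc. 5 (1930).

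[Bł] Z. Błocki, *The complex Monge–Ampère operator in hyperconvex domains*, Ann. Scuola Norm. Sup. Pisa (4) 23 (1996).

[Bo] F. Boukhari, *Hölder continuous solutions to quaternionic Monge–Ampère equations*, arXiv:1901.07080.

[CM] H. Chen, L. Ma, *Radial symmetry for the positive Kähler–Einstein Dirichlet problem on the ball*, arXiv:2611.21007.

[DR] T. Darvas, Y. A. Rubinstein, *Kiselman's principle, the Dirichlet problem for the Monge–Ampère equation, and rooftop obstacle problems*, J. Math. Soc. Japan 68 (2016).

[DWWZ] J. Deng, J. Wang, X.-J. Wang, B. Zhou, *Moser–Trudinger inequalities and the complex Monge–Ampère mean field equation*, arXiv:2611.22876.

[G] R. J. Gardner, *The Brunn–Minkowski inequality*, Bull. Amer. Math. Soc. 39 (2002).

[H] R. A. Hunt, *On $L(p,q)$ spaces*, Enseign. Math. 12 (1966).

[Ki] C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978).

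[Ko] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998).

[KS] S. Kołodziej, M. Sroka, *Regularity of solutions to the quaternionic Monge–Ampère equation*, J. Geom. Anal. 30 (2020).

[M] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[S1] M. Sroka, *Weak solutions to the quaternionic Monge–Ampère equation*, Anal. PDE 13 (2020), 1755–1776.

[S2] M. Sroka, *Sharp uniform bound for the quaternionic Monge–Ampère equation on hyperhermitian manifolds*, arXiv:2211.00959.

[T] G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa (4) 3 (1976).

[Wl] J. B. Walsh, *Continuity of envelopes of plurisubharmonic functions*, J. Math. Mech. 18 (1968).

[Wn] D. Wan, *Subsolution theorem and the Dirichlet problem for the quaternionic Monge–Ampère equation*, arXiv:1806.05806.

[WW] D. Wan, W. Wang, *On quaternionic Monge–Ampère operator, closed positive currents and Lelong–Jensen type formula on quaternionic space*, Bull. Sci. Math. 141 (2017).

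[WZ] D. Wan, W. Zhang, *Quasicontinuity and maximality of quaternionic plurisubharmonic functions*, J. Math. Anal. Appl. 424 (2015).

[Z] J. Zhu, *Dirichlet problem of quaternionic Monge–Ampère equations*, Israel J. Math. 214 (2016).
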